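# Presentations of valuated matroids over an arbitrary base, and the topology of the Stiefel image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Olarte described the fibres of the tropical Stiefel map and proved that membership in its image is a local property. We extend both theorems to the map $A\mapsto W\vee A$, where $W$ is an arbitrary valuated matroid and $\vee$ is stable sum. Their results are the case where $W$ has rank zero. We give the apex of each fibre by a closed formula and show that the fibres are unions of cones over Cohen–Macaulay complexes. These complexes compute the local homology of the image. We deduce that the link of the Stiefel image has reduced rational homology only in its top degree, and we compute its rank. This addresses a question of Fink and Olarte.

## 1. Introduction

Let $E=[n]$ and $\mathbb T=\mathbb R\cup\{\infty\}$. A *point* is a vector in $\mathbb T^E$ with at least one finite coordinate. Write $a\sim b$ if two points differ by an additive constant. The classes form $\mathbb{TP}^{n-1}$.

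A *valuated matroid* of rank $d$ is a function $V:\binom Ed\to\mathbb T$, not identically $\infty$, satisfying the Plücker relations: for $|T|=d-1$ and $|S|=d+1$, the minimum of $V_{T+j}+V_{S-j}$ over $j\in S\setminus T$ is infinite or attained twice. Valuated matroids that differ by a constant are identified. The underlying matroid is $\underline V$. For $x\in\mathbb R^E$, the bases of the *initial matroid* $V^x$ are the sets $B$ maximising $x(B)-V_B$.

Let $W$ be a valuated matroid of rank $d-k$, with $k\ge1$, and let $A=(a_1,\dots,a_k)$ be a tuple of points. Their *stable sum* is
$$(W\vee A)_B=\min\Big\{W_{B_0}+\sum_i a_{i,j_i}\ :\ B=B_0\sqcup\{j_1,\dots,j_k\}\Big\},\qquad |B|=d.$$
It is a valuated matroid unless it is identically $\infty$. If $V=W\vee A$, we call $A$ a *presentation of $V$ over $W$*, and we call $V$ *transversal over $W$*. When $W$ has rank zero we write $W=0$. In that case $A\mapsto W\vee A$ is the tropical Stiefel map $\pi$.

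### Previous results

Brualdi and Dinolt [BD] described all presentations of a transversal matroid. Fink and Rincón [FR] introduced $\pi$. They showed that its image has dimension $d(n-d)$, and that the maximal cells of the subdivision induced by $\pi(A)$ are transversal.

The strongest results I know are those of Fink and Olarte [FO1], for $W=0$ and $V$ without loops or coloops:

* A nonempty fibre $\pi^{-1}(V)$ is the orbit of an explicit fan under row permutations [FO1, Theorems 1.1 and 6.6].
* A connected $V$ is transversal if and only if its connected initial matroids are [FO1, Theorem 1.2].

Their sequel [FO2] treats minimal presentations and extensions. They leave the topology of the image of $\pi$ as an open question, and suggest approaching it by retracting onto the apices of the fans [FO1, §8.3].

### New results

Throughout, $V$ has rank $d$ and no coloops, and $W$ is **any** valuated matroid of rank $d-k$. Neither needs to be transversal or realisable. Put
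$$C=\{x\in\mathbb R^E: V^x\text{ has no coloops}\}.$$

**Theorem A.** *The following are equivalent.*

1. *$V$ is transversal over $W$.*
2. *For each $x\in C$, the matroid $V^x$ is the union of $W^x$ and a transversal matroid of rank $k$.*

*If $\underline V$ is connected, it suffices to check (2) at those $x\in C$ where $V^x$ and $W^x$ have no common separator other than $\emptyset$ and $E$.*

For $W=0$, the last condition says that $V^x$ is connected.

Stable sum is dual to stable intersection [Sp], so Theorem A has the following geometric form. *A loopless tropical linear space $L$ is the stable intersection of a given tropical linear space $L'$ with $k$ tropical hyperplanes if and only if the same holds for their local fans, with fan hyperplanes, at every finite point of $L$.* Fink and Olarte proved this when $L'$ is the whole space.

To describe the presentations, define for a point $a$
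$$\kappa(a)_j=\max_S\ \min_{i\in S}\ (a_i+V_{S-i}-V_{S-j}),\tag{1.1}$$
where $S$ runs over the $(d+1)$-sets containing $j$ with $V_{S-j}<\infty$.

For a matroid $N$, write $\nu_N(X)=|X|-r_N(X)$. Let $\Delta(N,m)$ be the simplicial complex of subsets of $[m]\times E(N)$, written as tuples $(J_1,\dots,J_m)$, such that
$$\nu_N\Big(\bigcap_{i\in I}J_i\Big)\le m-|I|\qquad\text{for all }\emptyset\ne I\subseteq[m].$$
For example, $\Delta(N,1)$ is the independence complex of $N$.

**Theorem B.** *Let $V$ be transversal over $W$.*

1. *The multiset $\{\kappa(a_1),\dots,\kappa(a_k)\}$ in $\mathbb{TP}^{n-1}$ is the same for every presentation $A$, and is itself a presentation. Call its members the apices.*
2. *For an apex $p$, let $m(p)$ be its multiplicity and $F_p$ its set of infinite coordinates. Let $W_p$ be the stable sum of $W$ with all apices different from $p$. Let $N_p=(W_p/F_p)^p$, a matroid on $E\setminus F_p$. Let $\Delta_{V/W}$ be the join of the complexes $\Delta(N_p,m(p))$ over the distinct apices. Then the set of presentations in $(\mathbb{TP}^{n-1})^k$ is the disjoint union, over the distinct orderings $P=(p_1,\dots,p_k)$ of the apices, of the cones*
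$$\{P+u:\ u_i\in[0,\infty]^{E\setminus F_{p_i}},\ \operatorname{supp}u\in\Delta_{V/W}\}.$$
*On this cone, $\kappa(p_i+u_i)=p_i$.*
3. *Every facet of $\Delta_{V/W}$ has $c=\sum_i\big(d-1-r_{\underline V}(F_{p_i})\big)$ elements.*

For a coloop-free matroid $M$ with set of bases $\mathcal B$, let $\mathcal S(W,M)\subseteq\mathbb R^{\mathcal B}/\mathbb R\mathbf 1$ be the set of $V$ that are transversal over $W$ and have $\underline V=M$.

**Theorem C.** *Let $V\in\mathcal S=\mathcal S(W,M)$.*

1. *$\Delta_{V/W}$ is Cohen–Macaulay over every field.*
2. *$\mathcal S$ is a contractible polyhedron, pure of dimension $D=\sum_i\big(n-d-\nu_M(F_{p_i})\big)$.*
3. *Over a field of characteristic $0$ or greater than $k$, the local homology $H_i(\mathcal S,\mathcal S-V)$ vanishes for $i\neq D$, and*
$$H_D(\mathcal S,\mathcal S-V)\cong\big(\widetilde H^{c-1}(\Delta_{V/W})\otimes\omega\big)^{\Gamma_V}.$$
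*Here $\Gamma_V=\prod_p\mathfrak S_{m(p)}$ and $\omega=\prod_p\operatorname{sgn}^{\,n-|F_p|-1}$.*

The finite part of the Stiefel image is the fan $\pi(\mathbb R^{d\times n})=\mathcal S(0,U_{d,n})$. Let $\mathrm{Lk}_{d,n}$ be its link modulo the $(n-1)$-dimensional space of column scalings. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $d$, let $z_\lambda$ be the order of the centraliser of a permutation of cycle type $\lambda$. Put
$$\chi_\lambda=\sum(-1)^{|J_1|+\dots+|J_\ell|},$$
summed over all $J_1,\dots,J_\ell\subseteq[n]$ with $|\bigcap_{i\in I}J_i|\le d-\sum_{i\in I}\lambda_i$ for every nonempty $I\subseteq[\ell]$.

**Theorem D.** *Let $2\le d\le n-2$ and $q=(d-1)(n-d-1)-1$. Then $\mathrm{Lk}_{d,n}\cong\Sigma/\mathfrak S_d$, where $\Sigma$ is a $q$-dimensional polyhedron homotopy equivalent to a wedge of $\chi_{(1^d)}$ spheres of dimension $q$. The reduced rational homology of $\mathrm{Lk}_{d,n}$ is concentrated in degree $q$, where its dimension is*
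$$\sum_{\lambda\vdash d}(-1)^{(n-1)(d-\ell(\lambda))}\,\chi_\lambda/z_\lambda .$$

To my knowledge, Theorems A and B are new for general $W$. Theorems C and D are new even for $W=0$, apart from the dimension count. I do not determine how the sets $\mathcal S(W,M)$ for different $M$ fit together.

The proofs do not use the results of [FO1], which rest on structure theory specific to transversal matroids. Section 4 does adapt two ideas from that paper: concentrating a failure at one cyclic flat, and moving it along an "ascendent path".

## 2. Preliminaries

A set is *cyclic* in a matroid if it is a union of circuits. The *cyclic part* of $X$ is its largest cyclic subset. We write $e_X$ for the indicator vector of $X$, and $[\,\cdot\,]$ for the indicator of a statement.

**Union criterion.** *A matroid $M$ is the union of $N$ and the transversal matroid of the sets $E\setminus R_1,\dots,E\setminus R_k$ if and only if*
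$$r_M(X)\le r_N(X)+\#\{i:X\not\subseteq R_i\}$$
*for all $X$, with equality when $X$ is cyclic in $M$.*

Indeed, let $h(X)$ be the right side. The union has rank function $\min_{Y\subseteq X}(h(Y)+|X\setminus Y|)$, by the matroid union theorem [Ox]. If the union is $M$ and $Y$ attains the minimum, then $X\setminus Y$ consists of coloops of $M|X$. This gives necessity. Conversely, under the stated conditions every term is at least $r_M(X)$, and the cyclic part of $X$ gives equality.

For a valuated matroid $U$, let $r_U^x$ be the rank function of $U^x$, and put
$$f_U(x)=\max_B\,(x(B)-U_B).$$
Then $U_B=\sup_x(x(B)-f_U(x))$. For $x'$ near $x$, every basis of $U^{x'}$ is a basis of $U^x$. For small $\varepsilon>0$ we have $U^{x+\varepsilon e_Y}=U^x|Y\oplus U^x/Y$, that is,
$$r_U^{x+\varepsilon e_Y}(X)=r^x_U(X\cap Y)+r^x_U(X\cup Y)-r^x_U(Y).\tag{2.1}$$
It follows that $C$ is closed. Also, for $x\in C$, we have $x+\varepsilon e_Y\in C$ exactly when $Y$ is cyclic in $V^x$.

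For a chain of sets $X_s$ and numbers $t_s\ge0$, the greedy algorithm gives the directional derivative
$$f_U'\Big(x;\sum_s t_se_{X_s}\Big)=\sum_st_s\,r_U^x(X_s).\tag{2.2}$$

A point $a$ is a valuated matroid of rank one, with $f_a(x)=\max_j(x_j-a_j)$. Let $R_x(a)$ be the set of $j$ that do not attain this maximum. Then $r_a^x(X)=[X\not\subseteq R_x(a)]$. Let $Z_x(a)$ be the cyclic part of $R_x(a)$ in $V^x$.

A *circuit vector* of $U$ is a point $\gamma$ with $\gamma_j=U_{S-j}$ on a set $S$ of size $\operatorname{rk}U+1$, and $\gamma_j=\infty$ elsewhere. The sets of finite coordinates of these vectors are the circuits of $\underline U$. The next lemma is standard; compare [MT].

**Lemma 1.** *Each set $\operatorname{argmin}(\gamma+x)$ is cyclic in $U^x$. Every element that is not a coloop of $U^x$ lies in such a set.*

*Proof.* Let $Y=\operatorname{argmin}(\gamma+x)$, and suppose $j$ is a coloop of $U^x|Y$. Choose a basis $T+j$ of $U^x$ such that $T$ spans $Y-j$. For $i\in S\setminus T$, consider
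$$(U_{T+i}-x_i)+(U_{S-i}+x_i).$$
Both brackets are minimal at $i=j$. The first is strictly larger for $i\in Y-j$, and the second for $i\notin Y$. This contradicts the Plücker relation.

For the second claim, take $S=B+j$, where $B$ is a basis of $U^x$ avoiding $j$. ∎

For a circuit vector $\gamma$ of $V$, put $\lambda_\gamma(a)=\min_i(a_i+\gamma_i)$. Then (1.1) reads
$$\kappa(a)_j=\max_{\gamma:\ \gamma_j<\infty}(\lambda_\gamma(a)-\gamma_j).$$
On finite points this is the usual tropical projection onto $C$; compare [DS, JSY]. Call $a$ *closed* if $\kappa(a)=a$.

**Lemma 2.**

(a) *The map $\kappa$ is monotone and idempotent, commutes with adding constants, and satisfies $\kappa(a)\le a$. The finite closed points form $C$. The set of infinite coordinates of $\kappa(a)$ is the cyclic part, in $\underline V$, of that of $a$.*

(b) *For $x\in C$, we have $f_a(x)=f_{\kappa(a)}(x)$ and $Z_x(a)=Z_x(\kappa(a))$.*

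(c) *If $z\in\mathbb R^E$ and $y=\kappa(z)$, then $\{j:z_j>y_j\}$ is independent in $V^y$.*

*Proof.* (a) Taking $i=j$ in (1.1) gives $\kappa(a)\le a$. Also $\kappa(a)_j+\gamma_j\ge\lambda_\gamma(a)$ for all $j$. So $\lambda_\gamma(\kappa(a))=\lambda_\gamma(a)$, which gives idempotence. For finite $x$, Lemma 1 says that $\kappa(x)_j=x_j$ exactly when $j$ is not a coloop of $V^x$. The other claims are immediate from the formula.

(b) For real $t$, part (a) gives
$$f_a(x)\le t\iff x-t\mathbf 1\le a\iff x-t\mathbf 1\le\kappa(a).$$
So $f_a=f_{\kappa(a)}$ on $C$. Differentiating in the directions $e_Y$, for $Y$ cyclic in $V^x$, shows that $R_x(a)$ and $R_x(\kappa(a))$ contain the same cyclic sets.

(c) By (b), $f_z(y)=0$, so the set in question is $R_y(z)$. Its cyclic part is $Z_y(z)=Z_y(y)=\emptyset$. ∎

A *ray* is a family $y_t=y+te_F$, $t\ge0$, contained in $C$, with $F\ne E$. We allow $F=\emptyset$. Its *limit* $p$ equals $y$ off $F$ and $\infty$ on $F$. The set $F$ is cyclic in each $V^{y_t}$, so
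$$R_{y_t}(p)=Z_{y_t}(p)=F.\tag{2.3}$$

**Lemma 3.**

(a) *Every closed point is the limit of a ray.*

(b) *Let $y_t=y+te_F$ be a ray with limit $p$, and let $b$ be a point. For all large $t$, we have $Z_{y_t}(b)=F$ if and only if $\kappa(b)\sim p$.*

*Proof.* (a) Let $p$ be closed, with set of infinite coordinates $F$. Replace these coordinates by a large number $t$ to get $p^t$. If all finite coordinates of $\gamma$ lie in $F$, then $\lambda_\gamma(p^t)=t+\text{const}$. Otherwise $\lambda_\gamma(p^t)=\lambda_\gamma(p)$. Since $p$ is closed, every $j\in F$ is a finite coordinate of some $\gamma$ of the first kind. So for large $t$, the point $\kappa(p^t)\in C$ equals $p$ off $F$, and each of its coordinates in $F$ is $t$ plus a constant.

(b) By Lemma 2(b) we may assume $b$ is closed. If $b\sim p$, use (2.3). So suppose $b\not\sim p$.

If $b$ has a finite coordinate in $F$, then $F\not\subseteq R_{y_t}(b)$ for large $t$, and we are done.

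Otherwise normalise so that $f_b(y)=0$. Then $R_{y_t}(b)=\{j:b_j>y_j\}$, and some $l\notin F$ has $b_l>y_l$. As $b$ is closed, some $\gamma$ satisfies $\lambda_\gamma(b)>y_l+\gamma_l$. For large $t$, the nonempty cyclic set $Y=\operatorname{argmin}(\gamma+y_t)$ misses $F$. For $j\in Y$,
$$y_j+\gamma_j\le y_l+\gamma_l<b_j+\gamma_j.$$
Hence $Y\subseteq Z_{y_t}(b)$, and so $Z_{y_t}(b)\ne F$. ∎

## 3. A criterion and a signed multiset of apices

**Lemma 4.** *Put $g=f_W+\sum_if_{a_i}$. Then $A$ presents $V$ over $W$ if and only if $g-f_V$ is constant on $C$ and*
$$r_V^x(X)\le r_W^x(X)+\#\{i:X\not\subseteq R_x(a_i)\}\qquad(x\in C,\ X\subseteq E).\tag{3.1}$$

*Proof.* For $v\in\mathbb Z^E$ let
$$\varphi(v)=\min\Big\{W_{B_0}+\sum_ia_{i,j_i}:\ e_{B_0}+\sum_ie_{j_i}=v\Big\}.$$
Then $g(x)=\max_v(x\cdot v-\varphi(v))$, and $U=W\vee A$ is the restriction of $\varphi$ to $0/1$ vectors. As a convolution of M-convex functions, $\varphi$ is M-convex, and so is $\varphi_x(v)=\varphi(v)-x\cdot v$. We use three standard properties of such functions [Mu, Chapter 6].

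* If $v_j>w_j$, with $v,w$ in the domain, there is $l$ with $v_l<w_l$ and $\varphi_x(v)+\varphi_x(w)\ge\varphi_x(v-e_j+e_l)+\varphi_x(w+e_j-e_l)$.
* A vector $v$ in the domain that does not minimise $\varphi_x$ is improved by some $v-e_i+e_j$.
* $\varphi(v)=\sup_x(x\cdot v-g(x))$ for all $v\in\mathbb Z^E$.

Suppose $U=V$. Then $g\ge f_V$. Let $x\in C$ and let $B$ be a basis of $V^x$. If $g(x)>f_V(x)$, then some $v=e_B-e_i+e_j$ has $\varphi_x(v)<\varphi_x(e_B)$. This $v$ is nonnegative and is not a $0/1$ vector, so $v_j=2$. Choose a basis $B'$ of $V^x$ avoiding $j$. Exchange between $v$ and $e_{B'}$ at $j$ gives two $0/1$ vectors whose values sum to less than $2\varphi_x(e_B)$. This is impossible. Hence $g=f_V$ on $C$. Differentiating $g\ge f_V$ at $x\in C$ gives (3.1).

Conversely, normalise so that $g=f_V$ on $C$. Given $z\in\mathbb R^E$, put $y=\kappa(z)$ and $u=z-y\ge0$. By Lemma 2(c), some basis of $V^y$ contains the support of $u$. Hence $f_V(z)=f_V(y)+u(E)$. Convexity, (2.2) and (3.1) give
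$$g(z)\ge g(y)+g'(y;u)\ge f_V(y)+u(E)=f_V(z).$$
By the third property, $U\le V$, so $f_U\ge f_V$. On the other hand,
$$f_U(z)\le f_U(y)+u(E)\le g(y)+u(E)=f_V(z).$$
Thus $f_U=f_V$ and $U=V$. ∎

The next lemma holds for every pair $(V,W)$. It is a valuated, relative analogue of Mason's $\alpha$-function [Ma] and of the signed Minkowski decompositions in [ABD].

**Lemma 5.** *There is a unique finitely supported integer function $m$ on closed points modulo $\sim$ such that $f_V-f_W-\sum_pm(p)f_p$ is constant on $C$. Its values sum to $k$. For $x\in C$, put $\mu_x(Z)=\sum_{p:\,Z_x(p)=Z}m(p)$. Then*
$$\sum_{Z\supseteq Y}\mu_x(Z)=k-r_V^x(Y)+r_W^x(Y)\qquad\text{for all $Y$ cyclic in }V^x.\tag{3.2}$$
*If $y_t=y+te_F$ is a ray with limit $p$, then $m(p)=\mu_{y_t}(F)$ for large $t$.*

*Proof.* We first show, by induction on $|E|$, that every $f_U$ is a constant plus an integer combination of functions $f_a$. This is clear in rank zero. Otherwise choose a non-loop $j$. If $j$ is a coloop, then $f_U=f_{U/j}+x_j$. If not, then
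$$f_U=f_{U/j}+\max(x_j,\theta),\qquad\theta=f_{U\setminus j}-f_{U/j}.$$
Now $x_j\le\theta$ exactly when $j$ is not a coloop of $U^x$. Since $\theta$ does not depend on $x_j$, Lemma 1 gives
$$\theta=\max_{\gamma:\ \gamma_j<\infty}\ \min_{i\ne j}\,(x_i+\gamma_i-\gamma_j).$$
By distributivity, $\max(x_j,\theta)$ is a minimum of finitely many functions $f_a$. A minimum of finitely many numbers is the alternating sum of the maxima of their nonempty subfamilies. A maximum of functions $f_a$ is again of that form. This completes the induction.

Apply this to $V$ and $W$, and replace each $a$ by $\kappa(a)$ using Lemma 2(b). This proves existence. Differentiating along $e_E$ gives $\sum m(p)=k$, and differentiating along $e_Y$ then gives (3.2). The last assertion is Lemma 3(b).

Finally, (3.2) determines $\mu_x$ by downward induction on cyclic sets. By Lemma 3(a) and the last assertion, $m$ is unique. ∎

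## 4. From local to global

Assume condition (2) of Theorem A. For $x\in C$, choose sets $R_1,\dots,R_k$ as in the union criterion for $V^x$ over $W^x$. Compare its equality case with (3.2). We find that each cyclic set $Z$ is the cyclic part of exactly $\mu_x(Z)$ of the $R_i$.

So $\mu_x\ge0$ for all $x\in C$, and therefore $m\ge0$. Thus $m$ defines a multiset of $k$ closed points, which we call the *apices*.

Let $A$ be any tuple such that the $\kappa(a_i)$ are the apices, up to $\sim$. Then $g-f_V$ is constant on $C$. For $K\subseteq[k]$ and $x\in C$, define
$$h_x^K(X)=r_W^x(X)+\sum_{i\in K}[X\not\subseteq R_x(a_i)]+\sum_{i\notin K}[X\not\subseteq Z_x(a_i)].$$
This function is monotone and submodular in $X$, and it weakly decreases as $K$ grows. By (3.2), it agrees with $r_V^x$ on the cyclic sets of $V^x$.

Call $x\in C$ *$K$-bad*, with *witness* $X$, if $h_x^K(X)<r_V^x(X)$. By Lemma 4, $A$ is a presentation exactly when no point is $[k]$-bad. No point is $\emptyset$-bad, because the $Z_x(a_i)$ are, up to order, the cyclic parts of the $R_i$.

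**Proposition 6.** *If $A$ is not a presentation, there are an apex $p$ and a ray $y_t=y+te_F$ with limit $p$ such that every $y_t$ is $I_p$-bad, with a witness containing $F$. Here $I_p=\{i:\kappa(a_i)\sim p\}$.*

*Proof.* Choose an inclusion-minimal $K$ for which a $K$-bad point exists. Then $K\ne\emptyset$. Below, "bad" means $K$-bad, and $h_x=h_x^K$. Every witness $X$ at a bad point $x$ satisfies
$$X\subseteq R_x(a_i)\quad\text{and}\quad X\not\subseteq Z_x(a_i)\qquad(i\in K),\tag{4.1}$$
since otherwise it would be a witness for $K-i$.

*Step 1. At a bad point $x$, the sets $Z_x(a_i)$ for $i\in K$ all equal one set $Z$, and some witness contains $Z$.*

Let $X$ be a minimal witness. It is independent in $V^x$, because a basis of a witness is a witness. Fix $i\in K$ and put $Z=Z_x(a_i)$. By (4.1), $X\cap Z$ is a proper subset of $X$, so $h_x(X\cap Z)\ge|X\cap Z|$. Submodularity gives
$$h_x(X\cup Z)\le h_x(Z)+h_x(X)-h_x(X\cap Z)<r_V^x(Z)+|X\setminus Z|=r_V^x(X\cup Z).$$
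The last equality holds because $X\setminus Z$ consists of coloops of $V^x|R_x(a_i)$. So $X\cup Z$ is a witness. By (4.1), $Z\subseteq R_x(a_l)$ for every $l\in K$, and hence $Z\subseteq Z_x(a_l)$. Since $i$ was arbitrary, these sets are equal.

*Step 2. With $x$ and $Z$ as in Step 1, the point $x'=x+\varepsilon e_Z$ is bad for small $\varepsilon>0$. For $i\in K$, the set $R_x(a_i)$, its rank and its cyclic part are unchanged at $x'$.*

We have $x'\in C$. By (2.1), sets containing $Z$ keep their ranks in the initial matroids of $V$ and of $W$. As $Z$ is cyclic, they also keep their cyclic parts in that of $V$. For any point $b$, we have $Z\subseteq R_{x'}(b)$ if and only if $Z\subseteq R_x(b)$, and in that case the two sets are equal. Hence $h_{x'}(X)=h_x(X)$ for $X\supseteq Z$, and a witness containing $Z$ remains a witness.

*Step 3. Let $x\in C$ and let $Y$ be cyclic in $V^x$. If $x'=x+\varepsilon e_Y$ is bad for small $\varepsilon>0$, then $x$ is bad.*

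For a set function $s$, put $s^Y(X)=s(X\cap Y)+s(X\cup Y)-s(Y)$. We claim that $h_{x'}\ge(h_x)^Y$. For the term $r_W$ and the terms with $i\in K$, equality holds by (2.1).

For $i\notin K$, let $s(X)=[X\not\subseteq Z_x(a_i)]$ and $Z'=Z_{x'}(a_i)$. The sets $Z'\cap Y$, $Z'\cup Y$ and $Y$ are cyclic in $V^x$, so $s$ agrees with $r_{a_i}^x$ on them. Hence $s^Y(Z')=r_{a_i}^{x'}(Z')=0$. Since $s^Y$ is monotone and at most $1$, we get $s^Y(X)\le[X\not\subseteq Z']$. This proves the claim.

Put $\delta_x=h_x-r_V^x$. Since $\delta_x(Y)=0$, the claim and (2.1) give
$$\delta_{x'}(X)\ge\delta_x(X\cap Y)+\delta_x(X\cup Y).$$
So if $\delta_{x'}$ takes a negative value, then $\delta_x$ does too.

*Step 4. The ray.*

Fix $i\in K$. Among the bad points $y$, with $R=R_y(a_i)$ and $Z=Z_y(a_i)$, choose one that lexicographically maximises
$$(-|R|,\ r_V^y(R),\ |Z|).$$
We claim that $y_t=y+te_Z$ is bad for every $t\ge0$, with the same $R$, the same rank of $R$, and the same $Z$. By Step 2, if this holds at $t$, it holds slightly beyond $t$. So it suffices to prove it at $t>0$, assuming it on $[0,t)$.

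Since $C$ is closed, $y_t\in C$. We have $y_{t-\varepsilon}\sim y_t+\varepsilon e_{E\setminus Z}$. So $E\setminus Z$ is cyclic in $V^{y_t}$, and $y_t$ is bad by Step 3.

By continuity, $R_{y_t}(a_i)\subseteq R$, and equality holds by the choice of $y$. Independent sets of $V^{y_{t-\varepsilon}}$ are independent in $V^{y_t}$. So the rank of $R$ does not drop, and by the choice of $y$ it is unchanged. Every basis of $V^{y_{t-\varepsilon}}|R$ is therefore a basis of $V^{y_t}|R$. It follows that $Z_{y_t}(a_i)\supseteq Z$, and again equality holds. This proves the claim.

Thus $y_t$ is a ray with $F=Z$. Let $p$ be its limit. By Step 1, $Z_{y_t}(a_l)=F$ for all $l\in K$ and all $t$, and some witness contains $F$. Lemma 3(b) gives $K\subseteq I_p$, which finishes the proof. ∎

**Proof of Theorem A.** Assume (2), and let $A$ consist of the apices themselves. If $A$ were not a presentation, take the ray from Proposition 6. By (2.3), $h^{I_p}_{y_t}=h^{\emptyset}_{y_t}$. Then $y_t$ would be $\emptyset$-bad, a contradiction. So the apices present $V$ over $W$.

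Assume (1). Lemma 4 gives (3.1). Differentiating $g-f_V$ along $C$ gives equality in (3.1) for cyclic $X$. The union criterion gives (2).

Finally, let $\underline V$ be connected. Subdivide $\mathbb R^E/\mathbb R\mathbf 1$ according to the pair $(V^x,W^x)$. The polytope of $\underline V$ has dimension $n-1$, so every cell has a vertex. Given $x'\in C$, let $x$ be a vertex of the closed cell containing $x'$ in its relative interior. Then $x\in C$. The matroids $V^x$ and $W^x$ have no common proper nonempty separator $Y$, since otherwise the pair would be unchanged at $x\pm\varepsilon e_Y$.

If (2) holds at $x$, apply (1)⇒(2) to the pair $(V^x,W^x)$, viewed as $\{0,\infty\}$-valued valuated matroids, at the point $x'-x$. This gives (2) at $x'$. ∎

**Example.** Unlike the case $W=0$, it is not enough to check the points where $V^x$ is connected. Let $V$ have rank two on $[4]$, with $V_{34}=1$ and all other values $0$. Let $W=(0,0,\frac12,\frac12)$. Condition (2) holds at $(0,0,0,0)$ and $(0,0,1,1)$, the two points where $V^x$ is connected. It fails at $x=W$, where $V^x=U_{1,2}\oplus U_{1,2}$ and $W^x=U_{1,4}$.

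## 5. The fibres

Part (1) of Theorem B is now immediate. By Lemmas 2(b), 4 and 5, the multiset $\{\kappa(a_i)\}$ of any presentation has multiplicity function $m$. We have just shown that this multiset is a presentation.

Recall that $(U/F)_B=U_{B\cup B_0}$ for a basis $B_0$ of $\underline U|F$, and that changing $B_0$ only adds a constant [DW]. Let $y_t=y+te_F$ be a ray with limit $p$. For large $t$, the bases of $U^{y_t}$ meet $F$ in bases of $\underline U|F$. Hence
$$U^{y_t}/F=(U/F)^p.$$

**Lemma 7.** *Let $p$ be closed, with set of infinite coordinates $F$. Suppose that $m\geq1$ copies of $p$ present $V$ over $U$, and put $N=(U/F)^p$. Then $(a_1,\dots,a_m)$ presents $V$ over $U$ if and only if $a_i\sim p+u_i$, where the $u_i\in[0,\infty]^{E\setminus F}$ have supports $(J_1,\dots,J_m)\in\Delta(N,m)$.*

*In that case each $u_i$ has a zero entry, and $\kappa(p+u_i)=p$. Also $\operatorname{rk}N=d-r_{\underline V}(F)-m$.*

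*Proof.* Put $M=(V/F)^p$. Take any ray $y_t$ with limit $p$, and take $t$ large. Then $M=V^{y_t}/F$ has no coloops. For $Y$ cyclic in $V^{y_t}$, Lemma 4 gives
$$r_V^{y_t}(Y)=r_U^{y_t}(Y)+m\,[Y\not\subseteq F].$$
Taking $Y=F$ shows that $F$ has the same rank in both matroids. Taking $Y=E$ gives the rank of $N$. Taking $Y=F\cup X$, for a circuit $X$ of $M$, gives $\nu_N(X)=m+1$.

We first show that either side of the equivalence implies, after adding constants to the $a_i$,
$$\kappa(a_i)=p,\quad a_i=p+u_i,\quad R_{y_t}(a_i)=F\cup J_i,\quad J_i\text{ independent in }M.\tag{5.1}$$

For a presentation, Theorem B(1) lets us normalise $\kappa(a_i)=p$. By Lemma 2, $a_i\ge p$, $f_{a_i}(y_t)=0$ and $Z_{y_t}(a_i)=F$. This gives (5.1).

Suppose instead that $(J_i)\in\Delta(N,m)$. Then $\nu_N(J_i)<m$, so $J_i$ contains no circuit of $M$. In particular $J_i\ne E\setminus F$. So $f_{a_i}(y_t)=0$ and $R_{y_t}(a_i)=F\cup J_i$, whose cyclic part is $F$. Lemmas 3(b) and 2(b) give $\kappa(a_i)=p$.

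Now assume (5.1). For $X\subseteq E\setminus F$, inequality (3.1) over $U$, at $y_t$ and for the set $F\cup X$, reads
$$r_M(X)\le r_N(X)+m-\#\{i:X\subseteq J_i\}.$$
If no $J_i$ contains $X$, this holds because $(p,\dots,p)$ is a presentation. Otherwise $X$ is independent in $M$, and the inequality says $\nu_N(X)\le m-\#\{i:X\subseteq J_i\}$. Since $\nu_N$ is monotone, these inequalities together are equivalent to $(J_i)\in\Delta(N,m)$.

Lemma 4 now gives necessity. Since the ray was arbitrary, Proposition 6 applied over $U$ gives sufficiency. ∎

**Proof of Theorem B(2).** By part (1) and Lemma 7, we need only consider tuples with $\kappa(a_i)=p_i$ for an ordering $P$ of the apices. For an apex $p$, let $A^{(p)}$ have rows $a_i$ for $i\in I_p$, and rows $p_i$ otherwise. We claim that $A$ is a presentation if and only if every $A^{(p)}$ is.

We have $p_i\le a_i$, and $f_{p_i}=f_{a_i}$ on $C$. Hence $R_x(p_i)\subseteq R_x(a_i)$ for $x\in C$. So (3.1) for $A$ implies (3.1) for $A^{(p)}$.

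Conversely, if $A$ is not a presentation, Proposition 6 gives an $I_p$-bad point for some $p$. The functions $h_x^{I_p}$ are the same for $A$ and $A^{(p)}$, so $A^{(p)}$ is not a presentation. This proves the claim.

Finally, $A^{(p)}$ presents $V$ over $W$ exactly when $(a_i)_{i\in I_p}$ presents $V$ over $W_p$. Apply Lemma 7. The cones are disjoint because $\kappa$ recovers $P$. ∎

**Proof of Theorem B(3).** Take a face $(J_1,\dots,J_k)$ and the presentation with rows $a_l=p_l+e_{J_l}$. Fix $i$ and put $U=W\vee(a_l)_{l\ne i}$. The map $\kappa$ depends only on $V$, so the single apex of $V$ over $U$ is $p_i$. By Lemma 7 with $m=1$, the sets that can replace $J_i$ in the face are the independent sets of a matroid of rank $d-1-r_{\underline V}(F_{p_i})$. In a facet, each $J_i$ must be a basis of its matroid. ∎

## 6. Topology

**Lemma 8.** *Let $\mathcal X$ be a real vector space of dimension $N$. Let $\rho:\mathcal X\to\mathcal X$ be continuous, idempotent and piecewise linear with finitely many pieces, with image $\mathcal Y$. Suppose each fibre $\Phi_Q=\rho^{-1}(Q)$, for $Q\in\mathcal Y$, has dimension $c$ and is star-shaped about $Q$. Then $\mathcal Y$ is pure of dimension $N-c$, and over any field*
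$$H_i(\mathcal Y,\mathcal Y-Q)\cong H^{N-i}_{\mathrm{cs}}(\Phi_Q),$$
*where the right side is cohomology with compact supports. Both sides vanish unless $i=N-c$.*

*Proof.* Suppose $\dim\mathcal Y>N-c$. Then some $Q\in\mathcal Y$ avoids the images of all pieces on which $\rho$ has rank at most $N-c$. Its fibre has dimension less than $c$, a contradiction. So $\dim\mathcal Y\le N-c$.

The straight-line homotopy from the identity to $\rho$ preserves every fibre. Hence
$$H_i(\mathcal Y,\mathcal Y-Q)\cong H_i(\mathcal X,\mathcal X-\Phi_Q)\cong H_{\mathrm{cs}}^{N-i}(\Phi_Q),$$
the second isomorphism being Alexander duality. For dimension reasons, the left side vanishes for $i>N-c$ and the right side vanishes for $i<N-c$.

An interior point of a maximal cell of dimension $j$ has local homology in degree $j$. This gives purity. ∎

**Proof of Theorem C.** Order the apices of $V$ and write $F_i=F_{p_i}$. Fix a face $\sigma=(J_i)$ of $\Delta_{V/W}$, and put
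$$G_i=E\setminus(F_i\cup J_i),\qquad\mathcal X=\prod_i\mathbb R^{G_i}/\mathbb R\mathbf 1.$$
View the elements of $\mathcal X$ as tuples of points, with row $i$ infinite off $G_i$. By Theorem B, $\mathcal X$ contains a presentation of $V$.

The underlying matroid of $W\vee A$ depends only on which entries of $A$ are finite, so it is $M$ for every $A\in\mathcal X$. Let $\kappa_A$ be the map (1.1) for $W\vee A$. By Lemma 2(a), the set of infinite coordinates of $\kappa_A(a_i)$ is $F_i$ for every $A\in\mathcal X$. Define
$$\rho(A)_{ij}=\kappa_A(a_i)_j\qquad(j\in G_i).$$
By (1.1), $\rho$ is a well-defined continuous piecewise linear self-map of $\mathcal X$.

By Theorem B, every tuple lying entrywise between $(\kappa_A(a_i))_i$ and $A$ presents $W\vee A$ and has the same ordered apices. So $\rho$ is idempotent. Its fibre over $Q\in\mathcal Y$ consists of the presentations of $W\vee Q$ in $\mathcal X$ with the same ordered apices as $Q$. By Theorem B again,
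$$\Phi_Q=Q+\{u\ge0\text{ real}:\ \operatorname{supp}u\in\operatorname{lk}\sigma\},$$
where the link is taken in $\Delta_{(W\vee Q)/W}$. This is a cone of dimension $c-|\sigma|$, by Theorem B(3), and
$$H^j_{\mathrm{cs}}(\Phi_Q)\cong\widetilde H^{j-1}(\operatorname{lk}\sigma).$$
Lemma 8 shows that $\operatorname{lk}\sigma$ has reduced cohomology only in its top degree. This applies in particular when $W\vee Q=V$. Since $\sigma$ was arbitrary, Reisner's criterion [Re] gives (1).

Now take $\sigma=\emptyset$. Then $\mathcal Y$ is the set of ordered apex tuples in $\mathcal X$. It is pure of dimension $\sum_i(n-|F_i|-1)-c=D$.

The multiset $\{F_i\}$ is the same for all members of $\mathcal S$. Indeed, the $F_i$ are cyclic in $M$, and $M$ is the union of $\underline W$ with the transversal matroid of the sets $E\setminus F_i$. The union criterion therefore determines $\#\{i:F_i\supseteq Y\}$ for every cyclic $Y$, and these numbers determine the multiset.

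Let $\Gamma$ be the group of row permutations preserving $(F_1,\dots,F_k)$. By Theorem B(1), the map $Q\mapsto W\vee Q$ induces a continuous bijection $\mathcal Y/\Gamma\to\mathcal S$. Cover $\mathcal Y$ by finitely many closed convex polyhedra on which the map is affine. It has finite fibres, so it is injective on each of them. It is therefore a closed map, and
$$\mathcal S\cong\mathcal Y/\Gamma .$$
The retraction $\rho$ is $\Gamma$-equivariant, so $\mathcal S$ is a retract of the contractible cone $\mathcal X/\Gamma$. This proves (2).

The stabiliser of the apex tuple $P$ of $V$ is $\Gamma_V$. Under the hypothesis on the characteristic, transfer gives
$$H_i(\mathcal S,\mathcal S-V)\cong H_i(\mathcal Y,\mathcal Y-P)^{\Gamma_V}.$$
The isomorphism of Lemma 8 is equivariant up to the orientation character of $\mathcal X$. Swapping two rows with apex $p$ has determinant $(-1)^{n-|F_p|-1}$, so this character is $\omega$. This proves (3). ∎

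**Proof of Theorem D.** Take $W=0$, $M=U_{d,n}$ and $\mathcal X=(\mathbb R^n/\mathbb R\mathbf 1)^d$. Let $\Lambda\subseteq\mathcal X$ be the diagonal subspace, of dimension $n-1$. By (1.1), $\rho$ commutes with translation by $\Lambda$ and with positive scaling. Hence
$$\mathcal Y\cong\Lambda\times\operatorname{cone}(\Sigma)$$
for a compact polyhedron $\Sigma$ of dimension $d(n-d)-n=q$. The homeomorphism $\mathcal S\cong\mathcal Y/\mathfrak S_d$ gives $\mathrm{Lk}_{d,n}\cong\Sigma/\mathfrak S_d$.

The valuated matroid with all coordinates zero has the single apex $0$, with multiplicity $d$, and $N_0$ has rank zero. Its complex is
$$\Delta=\Big\{(J_1,\dots,J_d):\ \Big|\bigcap_{i\in I}J_i\Big|\le d-|I|\text{ for all }I\neq\emptyset\Big\},\qquad c=d(d-1).$$

By the straight-line homotopy, $\Sigma$ is homotopy equivalent to the complement in $\mathcal X/\Lambda$ of the image of $\Phi_0$. That image is a closed polyhedron of codimension at least
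$$(d-1)(n-1)-d(d-1)=q+1.$$
By general position, $\Sigma$ is $(q-1)$-connected. Being $q$-dimensional, it is homotopy equivalent to a wedge of $q$-spheres.

In degree $i$, the local homology groups of $\mathcal Y$ and $\mathcal S$ at the origin are $\widetilde H_{i-n}(\Sigma)$ and $\widetilde H_{i-n}(\mathrm{Lk}_{d,n})$. Put $H=\widetilde H^{c-1}(\Delta;\mathbb Q)$. By Lemma 8, the number of spheres is $\dim H$. By Theorem C(3), the reduced rational homology of $\mathrm{Lk}_{d,n}$ lies in degree $q$ and equals $(H\otimes\operatorname{sgn}^{n-1})^{\mathfrak S_d}$.

It remains to compute the character of $H$. It is the only nonzero reduced cohomology group of $\Delta$, and $c$ is even. So the Hopf trace formula gives, for $w\in\mathfrak S_d$,
$$\operatorname{tr}(w\mid H)=\sum_{w\sigma=\sigma}(-1)^{|\sigma|}\operatorname{sgn}(w|_\sigma)=\sum_{w\sigma=\sigma}(-1)^{\#\{\text{orbits of $w$ on }\sigma\}}.$$
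A fixed face is a tuple $(J_i)$ that is constant on the cycles of $w$. If $w$ has cycle type $\lambda$, the sum is therefore $\chi_\lambda$. Averaging against $\operatorname{sgn}^{n-1}$ gives the formula. ∎

**Examples.** For $d=2$, the link is the space of caterpillar trees [FR]. Here $\chi_{11}=n^2-3n+1$ and $\chi_2=1$, so the reduced Betti number in degree $n-4$ is
$$\tfrac12\big(n^2-3n+1+(-1)^{n-1}\big).$$
The group $\mathfrak S_2$ acts freely on $\Sigma$, so $\pi_1(\mathrm{Lk}_{2,n})=\mathbb Z/2$ for $n\ge6$. Thus the link itself need not be a wedge of spheres, and the restriction on the characteristic in Theorem C(3) cannot be dropped.

For $d=3$, we have $\chi_3=1$ and
$$\chi_{21}=\binom{n-1}2-n\binom{n-2}2,\qquad \chi_{111}=\binom{n-1}2^3-n(n-2)^3+\binom n2-3\binom n2\binom{n-3}2.$$
The top Betti numbers for $n=5,6,7$ are $6$, $96$ and $330$.
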